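\documentclass[12pt, a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Sc}{{\mathcal S}}
\newcommand{\Fou}{{\mathcal F}}
\newcommand{\Pol}{{\mathcal P}}
\newcommand{\tG}{{\widetilde{G}}}
\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\gl}{{\mathrm{gl}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}

\title[A short proof of the multiplicity one theorem]{A short proof of the multiplicity one theorem for $(\mathrm{GL}_{n+1},\mathrm{GL}_n)$ over non-archimedean local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

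\begin{document}

\begin{abstract}
We give a short proof that, over a non-archimedean local field $\mathbb F$ of any characteristic, transposition fixes all distributions on $\mathrm{GL}(n+1,\mathbb F)$ that are invariant under conjugation by $\mathrm{GL}(n,\mathbb F)$. The earlier proofs rest on the classification of conjugacy classes of matrices. We replace it by an induction on the size of the matrix, whose step is Frobenius descent followed by a Fourier transform in one row.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $\F$ is a non-archimedean local field, with no condition on its characteristic. We regard $\GL(n,\F)$ as the upper left block of $\GL(n+1,\F)$. This paper contains a new proof of the following result.

\begin{theorem}\label{goal}
If a distribution on $\GL(n+1,\F)$ is fixed by conjugation by $\GL(n,\F)$, then it is fixed by transposition.
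\end{theorem}

Its main application is the multiplicity one theorem. The deduction, by the method of Gelfand and Kazhdan \cite{GK}, is written out in \cite[Section 1]{AGRS}.

\begin{theorem}\label{mult1}
For irreducible smooth representations $\pi$ of $\GL(n+1,\F)$ and $\pi'$ of $\GL(n,\F)$, the space $\mathrm{Hom}_{\GL(n,\F)}(\pi,\pi')$ has dimension at most one.
\end{theorem}

As explained in the introduction to \cite{AGRS}, Theorem \ref{goal} also recovers Bernstein's theorem \cite{Ber} on distributions invariant under the mirabolic subgroup.

\medskip
\emph{Remarks.}
\begin{enumerate}
\item Theorem \ref{goal} is due to Aizenbud, Gourevitch, Rallis and Schiffmann \cite{AGRS} in characteristic $0$, and to Mezer in odd characteristic \cite{Mez1} and in characteristic $2$ \cite{Mez2}. Only the proof is new here.
\item The proof is the same in all characteristics. It assumes only Fourier inversion and the basic facts on $l$-spaces from \cite[Section 1]{BZ}.
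\end{enumerate}

\subsection{Sketch of Proof}

Let $V=\F^n$ and $X=\gl(V)\times V\times V^*$, with points $(A,v,\phi)$. Let $M$ be the space of $\GL(V)$-invariant distributions on $X$ that change sign under transposition. A standard reduction shows that it suffices to prove $M=0$. A standard use of induction on $n$ shows that all elements of $M$ are supported in $\{\phi v=0\}$.

Let $\varpi$ be a uniformizer, and let $D$ be the dilation $\phi\mapsto\varpi\phi$. The heart of the proof is that
\begin{equation}\label{unip}
(D-1)^{n+1}M=0 .
\end{equation}
This is enough, because the Fourier transform in $(v,\phi)$ preserves $M$ and turns a $D$-fixed element into an eigenvector of $D$ with eigenvalue $|\varpi|^{-n}\neq1$.

To prove \eqref{unip}, we note that $M$ is stable under the Fourier transform in $A$, and under $\phi\mapsto\phi\,p(A)$ for irreducible polynomials $p$ of degree greater than $n$. We then forget about transposition and allow any number of vectors $v_1,\dots,v_r$. Call an invariant distribution \emph{null} if it is supported in $\{\phi v_1=\dots=\phi v_r=0\}$ and remains so under repeated application of these operations. We show by induction on $\dim V$ that null distributions are killed by a power of $D-1$.

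Where all the $v_i$ vanish, $D$ acts as a central element of $\GL(V)$, hence trivially. Where one of them is non-zero, we move it to the last basis vector by Frobenius descent and apply the Fourier transform to the last row of $A$. The last column and the transformed last row become two new vectors in a space of one dimension less. The two steps introduce the characters $|\det|^{-1}$ and $|\det|$, which cancel, and the outcome is again null.

\subsection{Related Results}

The proofs in \cite{AG1,AGRS,Mez1,Mez2} follow a common scheme. After the two standard steps above, they fix the characteristic polynomial of $A$ by Bernstein's localization principle and stratify by conjugacy classes. A tangent space argument restricts the support over each class. The Jordan or rational canonical form reduces the problem to a single block, which is treated by a further induction and a homogeneity theorem coming from the Weil representation. In characteristic $0$, Harish-Chandra descent is used as well. Proposition \ref{key} below, together with one change of variables in a Fourier integral, takes the place of all these steps.

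Aizenbud \cite{Aiz} outlines another proof in characteristic $0$, based on wave front sets. Theorem \ref{mult1} was first obtained in positive characteristic in \cite{AAG}, by comparing close local fields. We do not treat archimedean fields, for which see \cite{AG2,SZ}, or other classical groups, for which see \cite{AGRS,Mez3}.

\subsection{Acknowledgements}

Several ingredients are borrowed. The reduction in Section \ref{Reform} and the support condition of Proposition \ref{perp} go back to Rallis and Schiffmann \cite{RS}. So does the idea of reaching a contradiction from two degrees of homogeneity. The maps $\rho_p$ are one-sided versions of Mezer's maps $(A,v,\phi)\mapsto(A,f(A)v,\phi f(A))$, and Lemma \ref{powers} is the counterpart of his support condition in \cite{Mez1}. The Fourier transform in the matrix variable is used for this problem in \cite{AG2,SZ}. Combining descent along a non-zero vector with a Fourier transform in one row is in the tradition of the mirabolic methods of \cite{GK,BZ,Ber}. Finally, Proposition \ref{key} was suggested by the geometry of almost commuting matrices \cite{GG} and by Losev's work on ideals of quantized Gieseker varieties \cite{Los}. No result of these last two papers is used.

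\section{Preliminaries}\label{Prelim}

For an $l$-space $Y$, we write $\Sc(Y)$ for the locally constant compactly supported complex functions and $\Sc^*(Y)$ for the dual space of distributions. A homeomorphism $\gamma$ acts by $\gamma f=f\circ\gamma^{-1}$ and $(\gamma\xi)(f)=\xi(f\circ\gamma)$. If a group $H$ acts on $Y$ and $\chi:H\to\{\pm1\}$ is a character, then $\Sc^*(Y)^{H,\chi}$ consists of the $\xi$ with $h\xi=\chi(h)\xi$ for all $h\in H$. We use three elementary facts.

\begin{itemize}
\item[(P1)] The value $\xi(f)$ depends only on the restriction of $f$ to $\supp\xi$. So $\xi$ may be viewed as a distribution on any closed set containing its support, and two homeomorphisms that agree on $\supp\xi$ have the same effect on $\xi$.
\item[(P2)] We have $\Sc(Y\times T)=\Sc(Y)\otimes\Sc(T)$. So an operator on $\Sc(Y)$ induces by duality an operator on $\Sc^*(Y\times T)$, which we say \emph{acts on the variables of $Y$}. It commutes with operators acting on the variables of $T$. For closed $C\subseteq T$, it preserves the property of being supported in $Y\times C$.
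\item[(P3)] If $\Sc^*(Y)^{H,\chi}=0$ and $H$ acts trivially on $T$, then $\Sc^*(Y\times T)^{H,\chi}=0$. To see this, pair with a test function on $T$.
\end{itemize}

\begin{notation}
Let $V_d$ and $V_d^*$ be the spaces of columns and of rows of length $d$. Put $\gl_d=\mathrm{End}(V_d)$ and $G_d=\GL(d,\F)$. An element $g\in G_d$ acts on matrices, columns and rows by
$$A\mapsto gAg^{-1},\qquad v\mapsto gv,\qquad \phi\mapsto\phi g^{-1}.$$
We embed $G_{d-1}$ in $G_d$ as the upper left block, so that it fixes the last basis vector $e\in V_d$. We fix a uniformizer $\varpi$ and put $q=|\varpi|^{-1}$.
\end{notation}

\begin{notation}[Fourier transforms]
Fix a non-trivial additive character $\psi$ of $\F$. Coordinate spaces carry powers of the self-dual Haar measure of $\F$. Given a perfect pairing $\langle\ ,\ \rangle$, the Fourier transform is $\hat f(y)=\int f(x)\psi(\langle x,y\rangle)\,dx$ on functions and $\hat\xi(f)=\xi(\hat f)$ on distributions. We write $\Fou$ for the transform in the variable $A\in\gl_d$, with the pairing $\tr(A_1A_2)$. We write $\Fou_{V\oplus V^*}$ for the transform in $(v,\phi)$, with the pairing $\phi_1v_2+\phi_2v_1$. Both pairings are perfect in every characteristic.
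\end{notation}

We need Frobenius descent (see \cite[Section 1.5]{Ber}) only for a product, where it has a simple explicit form. Let an $l$-group $H$, countable at infinity, act on $l$-spaces $Y$ and $S$, transitively on $S$. Let $\mu\ne0$ be a positive Radon measure on $S$ such that $\mu(h\Omega)=\delta(h)\mu(\Omega)$ for a character $\delta$ of $H$. Let $\chi:H\to\{\pm1\}$ be a continuous character.

\begin{lemma}[Frobenius descent]\label{Frob}
Let $\xi\in\Sc^*(Y\times S)^{H,\chi}$ and $s\in S$. For $f\in\Sc(Y)$, the number
$$\xi_s(f):=\xi(f\otimes1_\Omega)/\mu(\Omega)$$
is the same for all sufficiently small compact open neighborhoods $\Omega$ of $s$. The resulting distribution $\xi_s$ on $Y$ has the following properties.
\begin{enumerate}
\item[(i)] If $hs=s$, then $\xi_s(hf)=\chi(h)\delta(h)^{-1}\xi_s(f)$.
\item[(ii)] If $\xi_s=0$, then $\xi=0$.
\item[(iii)] $\supp(\xi_s)\times\{s\}\subseteq\supp\xi$.
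\item[(iv)] If $L$ acts on the variables of $Y$ and $L\xi\in\Sc^*(Y\times S)^{H,\chi}$, then $(L\xi)_s=L\xi_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a compact open subgroup $K\subseteq\ker\chi$ that fixes $f$. The distribution $\xi(f\otimes\cdot)$ on $S$ is $K$-invariant, as is $\mu$. The orbits of $K$ on $S$ are open, so on each of them $\xi(f\otimes\cdot)$ is a constant multiple of $\mu$. Thus $\xi_s(f)$ is well defined, and $s\mapsto\xi_s(f)$ is the density of $\xi(f\otimes\cdot)$ with respect to $\mu$. Equivariance gives $\xi_{hs}(hf)=\chi(h)\delta(h)^{-1}\xi_s(f)$ for all $h\in H$, which proves (i) and (ii). Parts (iii) and (iv) are immediate from the definition.
\end{proof}

The next lemma allows us to act on an invariant distribution by a group element that varies with the point.

\begin{lemma}\label{twist}
Let $G=G_n$ act on an $l$-space $Y$, and let $c:Y\to G$ be a continuous map with $c(gy)=gc(y)g^{-1}$. Then $\theta(y):=c(y)y$ is a homeomorphism of $Y$, and $\theta\xi=\xi$ for every $G$-invariant $\xi\in\Sc^*(Y)$.
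\end{lemma}

\begin{proof}
The function $c$ takes the same value at $y$ and at $c(y)^{\pm1}y$, so $y\mapsto c(y)^{-1}y$ is inverse to $\theta$. Consider the following homeomorphisms of $G\times Y$:
$$\alpha(g,y)=(g,gy),\quad \ell(g,y)=(c(y)g,y),\quad \ell'(g,y)=(gc(y),y).$$
Let $dg$ be a Haar measure on the unimodular group $G$. All three maps preserve $dg\otimes\xi$: for $\alpha$ integrate first over $Y$, and for $\ell$ and $\ell'$ integrate first over $G$. Both $\ell\circ(\mathrm{id}\times\theta)$ and $\alpha\circ\ell'\circ\alpha^{-1}$ send $(g,y)$ to $(c(y)g,c(y)y)$. Hence $\mathrm{id}\times\theta$ also preserves $dg\otimes\xi$.
\end{proof}

\section{Reformulations of the Problem}\label{Reform}

Put $X_n=\gl_n\times V_n\times V_n^*$ and $\tau(A,v,\phi)=(A^t,\phi^t,v^t)$. The actions of $G_n$ and $\tau$ combine to an action of $\tG_n=G_n\rtimes\{1,\tau\}$, where $\tau g\tau=(g^t)^{-1}$. Let $\chi$ be the character of $\tG_n$ with kernel $G_n$. The group $\tG_n$ also acts on $\gl_{n+1}$ and $G_{n+1}$, with $\tau$ acting by transposition.

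\begin{theorem}[Main Theorem]\label{main}
$\Sc^*(X_n)^{\tG_n,\chi}=0$ for all $n\geq0$.
\end{theorem}

\begin{proposition}\label{Red}
If Theorem \ref{main} holds for a given $n$, then $\Sc^*(\gl_{n+1})^{\tG_n,\chi}=0$, and Theorem \ref{goal} holds for this $n$.
\end{proposition}

\begin{proof}
Block decomposition gives $\gl_{n+1}=X_n\times\F$, with trivial action on $\F$. So the first assertion follows from (P3).

Let $\xi\in\Sc^*(G_{n+1})$ be $G_n$-invariant. Then $\xi-\tau\xi$ is $(\tG_n,\chi)$-equivariant. For a compact open set $C\subset\F^\times$, the set $\det^{-1}(C)$ is open, closed and $\tG_n$-stable in $\gl_{n+1}$. The restriction of $\xi-\tau\xi$ to this set extends by zero to an element of $\Sc^*(\gl_{n+1})^{\tG_n,\chi}$, so it vanishes. These sets cover $G_{n+1}$.
\end{proof}

\section{Proof of the Main Theorem}

We argue by induction on $n$. The space $X_0$ is a point fixed by $\tau$, which settles $n=0$. From now on $n\geq1$, and Theorem \ref{main} is assumed for $n-1$. Write $V=V_n$, $X=X_n$ and
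$$M:=\Sc^*(X)^{\tG_n,\chi}.$$

\subsection{Restriction of the Support}

\begin{proposition}\label{perp}
Every $\xi\in M$ is supported in $\{\phi v=0\}$.
\end{proposition}

\begin{proof}
Let $X^\circ=\{\phi v\neq0\}\subset X$ and $S=\{(v,\phi)\mid\phi v=1\}$. Let $\tG_n$ act on $\F^\times\times\gl_n\times S$, trivially on the first factor. The homeomorphism
$$\kappa:\F^\times\times\gl_n\times S\to X^\circ,\qquad \kappa(\lambda,A,v,\phi)=(A,v,\lambda\phi),$$
commutes with $G_n$. It also satisfies $\tau\kappa=\theta\kappa\tau$, where $\theta$ acts on $(A,v,\phi)\in X^\circ$ by the scalar matrix $\phi v$. By Lemma \ref{twist}, $\theta$ fixes $\xi|_{X^\circ}$. Therefore $\zeta:=\kappa^{-1}(\xi|_{X^\circ})$ is $(\tG_n,\chi)$-equivariant.

The group $\tG_n$ is transitive on $S$, and the stabilizer of $s=(e,e^t)$ is $\tG_{n-1}$. Both groups are unimodular, so $S$ has an invariant measure. Lemma \ref{Frob} gives $\zeta_s\in\Sc^*(\F^\times\times\gl_n)^{\tG_{n-1},\chi}$. This space is zero by Proposition \ref{Red} for $n-1$ and (P3). Hence $\zeta=0$.
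\end{proof}

\subsection{Automorphisms of the Problem}

\begin{notation}
Let $\Pol\subset\F[x]$ be the set of irreducible polynomials of degree greater than $n$. If $p\in\Pol$ and $A\in\gl_d$ with $d\leq n$, then $p$ is coprime to the characteristic polynomial of $A$, so $p(A)$ is invertible. We therefore have homeomorphisms of the whole of $X$:
$$\rho_p(A,v,\phi)=(A,v,\phi\,p(A)),\qquad D(A,v,\phi)=(A,v,\varpi\phi).$$
\end{notation}

\begin{proposition}\label{stable}
The space $M$ is stable under $\Fou$, $\Fou_{V\oplus V^*}$, $D$ and all $\rho_p$ with $p\in\Pol$.
\end{proposition}

\begin{proof}
The group $\tG_n$ preserves the pairings and the measures that define the two Fourier transforms, so it commutes with both.

The map $\rho_p$ commutes with $G_n$, and
$$\tau\rho_p\tau(A,v,\phi)=(A,p(A)v,\phi)=\theta\rho_p(A,v,\phi),$$
where $\theta$ is the map of Lemma \ref{twist} for $c(A,v,\phi)=p(A)$. For $\xi\in M$, that lemma gives $\tau\rho_p\tau\xi=\rho_p\xi$. Since $\tau\xi=-\xi$, we get $\tau\rho_p\xi=-\rho_p\xi$. The same argument with the constant polynomial $p=\varpi$ treats $D$.
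\end{proof}

\subsection{Null Distributions}

We now allow smaller matrices, more vectors, and some parameters. For $0\leq d\leq n$ and $r,m\geq0$, put
$$Y=Y_{d,r,m}:=\gl_d\times (V_d)^r\times V_d^*\times\F^m .$$
Its points are written $(A,v_1,\dots,v_r,\phi,z)$, and $G_d$ acts trivially on $z$. Let
$$Z:=\{\phi v_1=\dots=\phi v_r=0\}\subseteq Y.$$
The operators $\Fou$, $\rho_p$ and $D$ are defined on $\Sc^*(Y)$ as before. They act only on the variables $A$ and $\phi$, and they commute with $G_d$. The set $\Pol$ is kept fixed as $d$ varies.

\begin{definition}
A distribution $\xi\in\Sc^*(Y)$ is \emph{null} if it is $G_d$-invariant and $\supp(W\xi)\subseteq Z$ for every finite, possibly empty, product $W$ of the operators $\Fou$ and $\rho_p$, $p\in\Pol$.
\end{definition}

The null distributions form a vector space stable under $\Fou$ and the $\rho_p$. It is also stable under $D$, since $D$ commutes with these operators and preserves $Z$. The following statement is proved in Section \ref{KeyPf}.

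\begin{proposition}[Key Proposition]\label{key}
Every null distribution $\xi$ on $Y_{d,r,m}$ satisfies $(D-1)^{d+1}\xi=0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
We have $X=Y_{n,1,0}$. By Propositions \ref{perp} and \ref{stable}, all elements of $M$ are null. So $D-1$ is a nilpotent operator on $M$.

Suppose $M\neq0$. Then there is a non-zero $\xi\in M$ with $D\xi=\xi$. Let $E(A,v,\phi)=(A,\varpi^{-1}v,\phi)$. The scalar matrix $\varpi^{-1}\in G_n$ acts on $X$ as $ED$, so $E\xi=\xi$ too. For $f\in\Sc(X)$, a change of variables gives
$$\Fou_{V\oplus V^*}(f\circ D)=q^n\,(\Fou_{V\oplus V^*}f)\circ E .$$
Hence $\eta:=\Fou_{V\oplus V^*}\xi$ is a non-zero element of $M$ with $D\eta=q^n\eta$. Since $q^n\neq1$, this contradicts the nilpotence of $D-1$.
\end{proof}

\section{Proof of the Key Proposition}\label{KeyPf}

\begin{lemma}\label{powers}
On the support of a null distribution, $\phi A^kv_i=0$ for all $k\geq0$ and all $i$.
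\end{lemma}

\begin{proof}
If $\xi$ is null and $p\in\Pol$, then $\rho_p(\supp\xi)=\supp(\rho_p\xi)\subseteq Z$. This says that $\phi\,p(A)v_i=0$ on $\supp\xi$. For $N>\max(n,k)$, the Eisenstein polynomials $x^N+\varpi^2x^k+\varpi$ and $x^N+\varpi$ belong to $\Pol$, and their difference is $\varpi^2x^k$.
\end{proof}

\subsection{Lowering the Dimension}

Assume $d,r\geq1$, and split off the last coordinate:
$$A=\begin{pmatrix}A'&u\\ \beta&a\end{pmatrix},\qquad v_i=\begin{pmatrix}v_i'\\ b_i\end{pmatrix},\qquad \phi=(\phi',\phi_d).$$
Here $u$ and the $v_i'$ lie in $V_{d-1}$, while $\beta$ and $\phi'$ lie in $V_{d-1}^*$.

Let $\xi$ be null. Restrict it to $\{v_r\neq0\}$ and apply Lemma \ref{Frob} in the variable $v_r$. We take $H=G_d$ with the trivial character, $S=V_d\setminus\{0\}$ with the Haar measure of $V_d$, so that $\delta=|\det|$, and $s=e$. This gives a distribution $\xi_e$ in the remaining variables. By Lemmas \ref{Frob}(iii) and \ref{powers},
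\begin{equation}\label{suppe}
\phi A^ke=0\quad(k\geq0)\qquad\text{and}\qquad\phi v_i=0\quad(i<r)\qquad\text{on }\supp\xi_e .
\end{equation}
In particular $\phi_d=\phi e=0$ there. By (P1), we may view $\xi_e$ as a distribution on the subspace $\{\phi_d=0\}$.

Now take the Fourier transform in $\beta$, with dual variable $w\in V_{d-1}$, and call the result $\xi^\flat$. Displaying only the variable that changes, we have
$$\xi^\flat(f)=\xi_e(\Phi f),\qquad (\Phi f)(\beta)=\int f(w)\psi(\beta w)\,dw .$$
We regard $\xi^\flat$ as a distribution on $Y':=Y_{d-1,\,r+1,\,m+r}$. The matrix is $A'$, the vectors are $v_1',\dots,v_{r-1}',u,w$, the row is $\phi'$, and the parameters are $z,b_1,\dots,b_{r-1},a$. Let $Z'\subseteq Y'$ be the set where $\phi'$ kills all $r+1$ vectors.

The map $\xi\mapsto\xi^\flat$ is linear. By Lemma \ref{Frob}(iv), the passage from $\xi$ to $\xi_e$ commutes with $D$, $\Fou$ and the $\rho_p$. Using also Lemma \ref{Frob}(ii) and the invertibility of $\Phi$, we get
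\begin{equation}\label{flatD}
(D\xi)^\flat=D\xi^\flat,\qquad\text{and}\qquad \xi^\flat=0\ \Longrightarrow\ \xi|_{\{v_r\neq0\}}=0 .
\end{equation}

\begin{lemma}\label{descent}
If $\xi$ is null, then so is $\xi^\flat$.
\end{lemma}

\begin{proof}
\emph{Step 1: invariance.} Let $g\in G_{d-1}$. The substitution $w\mapsto gw$ gives $\Phi(gf)=|\det g|\,g(\Phi f)$. By Lemma \ref{Frob}(i),
$$\xi^\flat(gf)=|\det g|\,\xi_e\big(g(\Phi f)\big)=\xi_e(\Phi f)=\xi^\flat(f).$$

\emph{Step 2: the operators $\rho_p$.} On $\supp\xi_e$ we have $\phi A^k=(\phi'(A')^k,0)$ for all $k$. Indeed, the last coordinate is $\phi A^ke$, which vanishes by \eqref{suppe}, and the other coordinates follow by induction on $k$. So on $\supp\xi_e$ the map $\rho_p$ agrees with $\phi'\mapsto\phi'p(A')$. The latter map does not involve $\beta$. By (P1) and (P2),
\begin{equation}\label{flatrho}
(\rho_p\xi)^\flat=\rho_p\,\xi^\flat .
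\end{equation}

\emph{Step 3: the operator $\Fou$.} In blocks, the trace pairing is
$$\tr(A_1A_2)=\tr(A_1'A_2')+\beta_1u_2+\beta_2u_1+a_1a_2 .$$
Fourier inversion therefore gives, displaying only the matrix variables,
\begin{multline*}
(\Fou\Phi f)(A',u,\beta,a)\\
=\int f(A_2',u_2,-u,a_2)\,\psi\big(\tr(A'A_2')+\beta u_2+aa_2\big)\,dA_2'\,du_2\,da_2 ,
\end{multline*}
where the arguments of $f$ are in the order $(A',u,w,a)$. Applying $\xi_e$, we obtain
\begin{equation}\label{flatF}
(\Fou\xi)^\flat=\sigma\,\Fou\,\xi^\flat .
\end{equation}
Here $\sigma$ is the Fourier transform in $a$ composed with the homeomorphism $(u,w)\mapsto(w,-u)$, and $\Fou$ on the right acts on $A'$. The operator $\sigma$ acts only on $u,w,a$, so it commutes with $\Fou$ and the $\rho_p$ on $Y'$. Both $\sigma$ and $\sigma^{-1}$ preserve the property of being supported in $Z'$.

\emph{Step 4: the support.} By \eqref{suppe}, on $\supp\xi_e$ we have $\phi'v_i'=\phi v_i=0$ for $i<r$, and $\phi'u=\phi Ae=0$. These equations do not involve $\beta$, so they hold on $\supp\xi^\flat$ by (P2).

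Apply this to the null distribution $\Fou\xi$. By \eqref{flatF}, $\sigma\Fou\xi^\flat$ is supported in $\{\phi'u=0\}$. Undo the homeomorphism $(u,w)\mapsto(w,-u)$, and then the Fourier transforms in $a$ and $A'$. We find that $\xi^\flat$ is supported in $\{\phi'w=0\}$. Thus $\supp\xi^\flat\subseteq Z'$ for every null $\xi$.

\emph{Step 5: conclusion.} Let $W$ be a product of the operators $\Fou$ and $\rho_p$ in which $\Fou$ occurs $j$ times. By \eqref{flatrho} and \eqref{flatF},
$$W\xi^\flat=\sigma^{-j}(W\xi)^\flat .$$
The right side is supported in $Z'$, by Step 4 applied to the null distribution $W\xi$.
\end{proof}

\subsection{The Induction}

\begin{proof}[Proof of Proposition \ref{key}]
We use induction on $d$, for all $r$ and $m$ at once. If $d=0$, then $D$ is the identity.

Let $d\geq1$, let $\xi$ be null, and put $\eta=(D-1)^d\xi$. If $r\geq1$, then Lemma \ref{descent} and the induction hypothesis give $\eta^\flat=(D-1)^d\xi^\flat=0$. By \eqref{flatD}, $\eta$ vanishes on $\{v_r\neq0\}$. The vectors play symmetric roles, so $\eta$ is supported in
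$$\{v_1=\dots=v_r=0\}.$$
For $r=0$ this holds trivially. On this set, $D$ agrees with the action of the scalar matrix $\varpi^{-1}\in G_d$. Since $\eta$ is $G_d$-invariant, (P1) gives $D\eta=\eta$. That is, $(D-1)^{d+1}\xi=0$.
\end{proof}

This completes the proof of Theorem \ref{main}, and by Proposition \ref{Red} also that of Theorem \ref{goal}.

\end{document}
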